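# A short proof of the Foss–Puhalskii limit theorem for a random walk conditioned to reach a high level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss and Puhalskii found the scaling limit of a random walk with negative drift, conditioned to reach a high level, when the Cramér transform of its step law has a regularly varying tail of index $-\alpha\in(-1,-1/2)$. We give a short proof based on Fatou's lemma and Lundberg's inequality. The only limit theorems for random walks that it quotes are the classical invariance principle and local limit theorem for the unconditioned walk. The proof also shows that the second hypothesis of their theorem is unnecessary.

## 1. The theorem

Let $S_n=\xi_1+\dots+\xi_n$ be a random walk with $\mathbf E\xi_1<0$ and $\mathbf Ee^{\gamma\xi_1}=1$ for some $\gamma>0$. Put
$$F(dx)=e^{\gamma x}\,\mathbf P(\xi_1\in dx),\qquad \bar F(x)=F((x,\infty)).$$
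Throughout, $\bar F$ is regularly varying with index $-\alpha$, where $0<\alpha<1$.

Let $\mathbb G$ be the closed group generated by the support of $F$. It is $\mathbb R$ in the nonlattice case and $h\mathbb Z$ in the lattice case with span $h$. By rescaling we take $h=1$. **All limits $r\to\infty$ are taken along $\mathbb G$.** Define
$$\tau_r=\min\{n\ge0:S_n\ge r\},\qquad \mathbf P_r=\mathbf P(\,\cdot\mid\tau_r<\infty),\qquad X_r(t)=r^{-1}S_{\lfloor t/\bar F(r)\rfloor}.$$

Let $D$ be the space of càdlàg functions on $[0,\infty)$ with the Skorokhod $J_1$ topology. For $x\in D$ write
$$T_a=T_a(x)=\inf\{t:x(t)\ge a\},\qquad x^{[a]}(t)=x(t\wedge T_a).$$

The limit process is defined as in [FP]. Let $L$ be the driftless subordinator with Lévy measure $\alpha e^{-\alpha x}(1-e^{-x})^{-\alpha-1}dx$. Set
$$\widetilde X\Big(\int_0^se^{-\alpha L(q)}dq\Big)=1-e^{-L(s)},\qquad s\ge0,\tag{1}$$
and $\widetilde X(t)=1$ for $t\ge\int_0^\infty e^{-\alpha L(q)}dq$.

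**Theorem.** *If $1/2<\alpha<1$, then the law of $X_r^{[1]}$ under $\mathbf P_r$ converges weakly on $D$ to the law of $\widetilde X$ as $r\to\infty$.*

### Previous results

Foss and Puhalskii [FP, Theorem 2.2] proved this under an additional hypothesis: for some $B,C>0$ and $y_0\in(0,1)$,
$$\bar F(yz)/\bar F(z)\le1+C(1-y)\quad\text{for all large $z$ and all }y\in[y_0,1-B/z].\tag{2}$$
To my knowledge, theirs is the only published proof. It computes the predictable jump measure of the conditioned walk, proves its convergence by a long series of uniform estimates, and applies a limit theorem for semimartingales. It also uses Korshunov's asymptotics for $\mathbf P(\tau_r<\infty)$ [Ko], obtained from ladder heights and the strong renewal theorems of [GL] and [E].

The idea of transferring an invariance principle through an $h$-transform is known from related problems. Caravenna and Chaumont [CC] use it for oscillating walks conditioned to stay positive or to die at zero. Their theorem on the latter excludes subordinator limits. Chang [Ch, Proposition 1.4] uses it, together with a tightness argument, for a particular family of renewal processes. Neither result contains the Theorem.

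### What is new

The new contributions are the proof and the removal of (2).

The main difficulty in [FP] is that the density of the conditioned walk becomes very large near the target level. Hypothesis (2) serves to bound the jumps into that region. Here we need only a *lower* bound on the density, so those jumps are never estimated.

The proof has no tightness argument, no convergence of characteristics, no martingale problem and no ladder variables. It treats the lattice and nonlattice cases together. It assumes no lemma of [FP], no result of [Ko] and no renewal theorem.

### Classical facts used

Let $\mathbf P^*$ be the measure under which the steps are i.i.d. with law $F$. Let $X$ be the driftless stable subordinator with Lévy measure
$$\nu(dv)=\alpha v^{-\alpha-1}dv,$$
and let $p$ be the bounded continuous density of $X(1)$.

Choose $b_n>0$ with $n\bar F(b_n)\to1$. This sequence is regularly varying with index $1/\alpha$. Since $F((-\infty,-x])\le e^{-\gamma x}$ and $\alpha<1$, the variables $S_n/b_n$ converge in law to $X(1)$ under $\mathbf P^*$. Hence the following two theorems apply.

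**(A) Skorokhod's invariance principle** [Sk]. Under $\mathbf P^*$, $X_r$ converges in law to $X$ in $D$.

**(B) The Gnedenko–Stone local limit theorem** ([St]; [BGT, §8.4]). Suppose $F(\{0\})>0$, which rules out periodicity. Then, for every bounded interval $I$,
$$\sup_{x\in\mathbb G}\big|\,b_n\mathbf P^*(S_n\in x+I)-|I|\,p(x/b_n)\big|\to0.$$
Here $|I|$ is the length of $I$ if $\mathbb G=\mathbb R$, and the number of integers in $I$ if $\mathbb G=\mathbb Z$.

We also use the uniform convergence theorem, Potter's bounds and Karamata's theorem [BGT, §1.5], and the exponential and compensation formulas for Poisson point processes [Be].

## 2. Proof of the Theorem

Put
$$\psi(x)=\mathbf P(\tau_x<\infty),\qquad u(x)=e^{\gamma x}\psi(x),\qquad H(x)=\begin{cases}(1-x)^{\alpha-1},&x<1,\\0,&x\ge1.\end{cases}$$
We use two lemmas, which are proved in Sections 3 and 4.

**Lemma 1.** *If $1/2<\alpha<1$, then $r\bar F(r)u(r)$ has a limit in $(0,\infty)$ as $r\to\infty$.*

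**Lemma 2.** *For $0<a<1$ and measurable $f:D\to[0,\infty)$,*
$$\mathbf Ef(\widetilde X^{[a]})=\mathbf E\big[f(X^{[a]})\,H(X(T_a))\big].$$

Under $\mathbf P^*$ the walk drifts to $+\infty$. Summing over the values of $\tau_x$ gives the usual identity
$$\mathbf E[\Phi;\tau_x<\infty]=\mathbf E^*[\Phi\,e^{-\gamma S_{\tau_x}}]\tag{3}$$
for any $\Phi\ge0$ determined by the walk up to time $\tau_x$. Taking $\Phi=1$ gives Lundberg's inequality $\psi(x)\le e^{-\gamma x}$.

The standard metric $d$ on $D$ [EK, §3.5] satisfies $d(x,y)\le\sup_t|x(t)-y(t)|$. It suffices to prove that
$$\liminf_{r\to\infty}\mathbf E_rf(X_r^{[1]})\ge\mathbf Ef(\widetilde X)\tag{4}$$
for every $1$-Lipschitz $f:D\to[0,1]$. Indeed, (4) applied to $1-f$ gives the matching upper bound.

Fix such an $f$ and fix $\varepsilon\in(0,1)$. Put $a=1-\varepsilon$ and $\sigma=\tau_{ar}$.

**Up to time $\sigma$: Fatou's lemma.** Given the walk up to time $\sigma<\infty$, the probability that $\tau_r<\infty$ is $\psi(r-S_\sigma)$. So (3) gives
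$$\mathbf E_rf(X_r^{[a]})=\mathbf E^*\Big[f(X_r^{[a]})\,\frac{u(r-S_\sigma)}{u(r)}\Big].\tag{5}$$
Note that $S_\sigma/r$ is the final value of $X_r^{[a]}$.

Take any sequence $r\to\infty$. By (A) and Skorokhod's representation theorem, we may compute the right side of (5) on a space where $X_r\to X$ almost surely. Thus $X_r\circ\lambda_r\to X$ locally uniformly, for some time changes $\lambda_r$ tending to the identity.

Almost surely $X(T_a-)<a<X(T_a)$. This holds because the closed range of $X$ is Lebesgue-null and, by scaling, the probability that it contains $a$ does not depend on $a>0$. Hence, for large $r$, the path $X_r\circ\lambda_r$ first enters $[a,\infty)$ exactly at time $T_a(X)$. It follows that
$$X_r^{[a]}\to X^{[a]}\ \text{ in }D,\qquad S_\sigma/r\to X(T_a).$$

On $\{X(T_a)<1\}$, Lemma 1 and the uniform convergence theorem give
$$u(r-S_\sigma)/u(r)\to H(X(T_a)),$$
since $r-S_\sigma\in\mathbb G$. On the complementary event, the ratio is nonnegative and $H(X(T_a))=0$. Fatou's lemma and Lemma 2 therefore yield
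$$\liminf_{r\to\infty}\mathbf E_rf(X_r^{[a]})\ge\mathbf E\big[f(X^{[a]})H(X(T_a))\big]=\mathbf Ef(\widetilde X^{[a]}).\tag{6}$$

**After time $\sigma$: Lundberg's inequality.** Suppose that $\tau_r<\infty$ and $d(X_r^{[1]},X_r^{[a]})>3\varepsilon$. Then $S_n/r\notin(1-2\varepsilon,1+\varepsilon)$ for some $n\in[\sigma,\tau_r]$. So one of two things happens:

- the walk reaches $(1+\varepsilon)r$; or
- it reaches $(1-\varepsilon)r$, then falls to $(1-2\varepsilon)r$ or below, and then rises by at least $2\varepsilon r$.

By the strong Markov property, the $\mathbf P$-probability of this is at most
$$\psi((1+\varepsilon)r)+\psi((1-\varepsilon)r)\,\psi(2\varepsilon r)\le2e^{-\gamma(1+\varepsilon)r}.$$
Lemma 1 gives $1/u(r)=O(r)$. Dividing by $\psi(r)$, we obtain
$$\mathbf P_r\big(d(X_r^{[1]},X_r^{[a]})>3\varepsilon\big)\le2e^{-\gamma\varepsilon r}/u(r)\to0.\tag{7}$$

Finally, $d(\widetilde X,\widetilde X^{[a]})\le\varepsilon$, because $\widetilde X$ is nondecreasing and bounded by $1$. Together with (6) and (7), this gives
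$$\liminf_{r\to\infty}\mathbf E_rf(X_r^{[1]})\ge\mathbf Ef(\widetilde X)-4\varepsilon.$$
Letting $\varepsilon\to0$ proves (4). ∎

## 3. Proof of Lemma 1

The statement is Korshunov's [Ko]. We derive it directly from (B), by a last-exit decomposition. The idea of summing the local limit theorem over $n$ goes back to [GL]. The bound (11), proved below, is an easy case of the local large deviation estimate in [CD, Theorem 1.1].

Replacing the step law $\mu$ by $(\mu+\delta_0)/2$ only inserts pauses into the walk. This leaves $\gamma$, $\mathbb G$ and $u$ unchanged, and halves $\bar F$ on $(0,\infty)$. So we may assume $F(\{0\})>0$.

Below, $r$ is large, $N=1/\bar F(r)$, and $C$ denotes constants that do not depend on $n$, $r$ or $x$.

**Last exit.** Under $\mathbf P$ we have $S_n\to-\infty$. Decompose $\{\tau_r<\infty\}$ according to the last $n$ with $S_n\ge r$, and change measure at time $n$. This gives
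$$u(r)=\sum_{n\ge1}\pi_n(r),\qquad \pi_n(x):=\mathbf E^*g(S_n-x),\tag{8}$$
where
$$g(y)=\mathbf 1_{\{y\ge0\}}\,e^{-\gamma y}\,\mathbf P\big(\max_{k\ge1}S_k<-y\big).$$

On $[0,\infty)$ the function $g$ is nonincreasing and right-continuous. It is not identically zero, because $u>0$. Write $g=\int_0^1\mathbf 1_{I_s}ds$, where $I_s=\{g>s\}$ is an interval contained in $[0,\gamma^{-1}\log(1/s)]$. Then
$$m:=\int_0^1|I_s|\,ds\in(0,\infty).$$

By (B), every interval of length $\ell$ contains $S_n$ with $\mathbf P^*$-probability at most $C(1+\ell)/b_n$. Integrating over $s$ gives
$$\pi_n(x)\le C/b_n\qquad(n\ge1,\ x\in\mathbb R).\tag{9}$$
By (B) and dominated convergence in $s$,
$$b_n\pi_n(x)\to m\,p(z)\qquad\text{if }n\to\infty,\ x\in\mathbb G,\ x/b_n\to z.\tag{10}$$

**Small $n$.** If $S_k\ge r/2$, then $\sum_{i\le k}(\xi_i^+\wedge r)\ge r/2$. By Markov's inequality and Karamata's theorem,
$$\mathbf P^*(S_k\ge r/2)\le\frac{2k}r\int_0^r\bar F(x)\,dx\le\frac{Ck}N.$$

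For $n\ge2$, split $S_n$ into two independent blocks of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ steps. If $g(S_n-r)>0$, then one of the two block sums is at least $r/2$. Condition on that block and apply (9) to the other. Adding the two cases gives
$$\pi_n(r)\le\frac{Cn}{Nb_n}.\tag{11}$$
This also holds for $n=1$, since $\pi_1(r)\le\mathbf P^*(S_1\ge r/2)$.

**Summation.** By (8),
$$r\bar F(r)u(r)=\int_0^\infty r\,\pi_{\lceil Nt\rceil}(r)\,dt.$$
Since $b_{\lceil N\rceil}\sim r$, we have $r/b_{\lceil Nt\rceil}\to t^{-1/\alpha}$. So by (10) the integrand tends to $m\,t^{-1/\alpha}p(t^{-1/\alpha})$.

As $1/2<\alpha<1$, we can choose $1<\beta<1/\alpha<\beta'<2$. Potter's bounds give
$$r/b_n\le C(n/N)^{-\beta'}\ \ (1\le n\le N),\qquad r/b_n\le C(n/N)^{-\beta}\ \ (n\ge N).$$
Use (11) in the first range and (9) in the second. We get
$$r\,\pi_n(r)\le C\min\{(n/N)^{1-\beta'},(n/N)^{-\beta}\}.$$
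The right side decreases in $n$. The integrand is therefore at most $C\min\{t^{1-\beta'},t^{-\beta}\}$, which is integrable on $(0,\infty)$. By dominated convergence,
$$r\bar F(r)u(r)\to m\int_0^\infty t^{-1/\alpha}p(t^{-1/\alpha})\,dt\in(0,\infty).\qquad∎$$

## 4. Proof of Lemma 2

This lemma does not involve the random walk. It says that (1) defines the $H$-transform of $X$. That fact is mentioned in [FP] and is derived by an Esscher transform in [KRS, §2.3]. We include a direct proof along the same lines. Step (a) is the standard time change of a stable integral [Ka].

For a nondecreasing pure-jump path $w$ with $w(0)=0$ and $w(\infty)=\infty$, define
$$Z(s)=1-\prod_{q\le s}(1-\Delta w(q)),\qquad \rho=\inf\{s:Z(s)\ge a\}.$$
Before time $\rho$ all jumps of $w$ are less than $1$, and $1-Z\le e^{-w}$. So $\rho<\infty$. For $s\le\rho$ put $A(s)=\int_0^s(1-Z(q))^\alpha dq$. Let $\Lambda w$ be the path that satisfies $(\Lambda w)(A(s))=Z(s)$ for $s\le\rho$ and is constant after time $A(\rho)$.

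Let $V$ be a copy of $X$, and let
$$\widetilde V(s)=\sum_{q\le s}(1-e^{-\Delta L(q)}).$$
The substitution $v=1-e^{-x}$ shows that the subordinator $\widetilde V$ has Lévy measure $H(v)\nu(dv)$. By (1), $\Lambda\widetilde V=\widetilde X^{[a]}$.

From now on, $Z$, $\rho$ and $A$ refer to $w=V$.

**(a) $\Lambda V$ has the law of $X^{[a]}$.** Put $K(s)=1-Z(s-)$ for $s\le\rho$ and $K(s)=1$ for $s>\rho$. This process is predictable, with values in $[1-a,1]$. Extend $A$ to all $s\ge0$ by $A(s)=\int_0^sK^\alpha dq$, and let $J(s)=\int_0^sK\,dV$. Then $J=Z$ on $[0,\rho]$.

For $\theta>0$ we have $\int(1-e^{-\theta Kv})\,\nu(dv)=\Gamma(1-\alpha)\theta^\alpha K^\alpha$. So, by the compensation formula,
$$\exp\{-\theta J(s)+\Gamma(1-\alpha)\theta^\alpha A(s)\}$$
is a martingale, bounded on compact time intervals.

Let $X'=J\circ A^{-1}$, and apply optional stopping at the bounded stopping times $A^{-1}(t)$. For $t<t'$, it shows that the increment $X'(t')-X'(t)$ has conditional Laplace transform $\exp\{-\Gamma(1-\alpha)\theta^\alpha(t'-t)\}$ given the past. Thus $X'$ is a copy of $X$, and $\Lambda V=(X')^{[a]}$.

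**(b) Change of measure.** On $(0,1)$, the function $v^{-\alpha}(1-(1-v)^\alpha)$ increases from $0$ to $1$, and its derivative is $(H(v)-1)\alpha v^{-\alpha-1}$. Also $\nu([1,\infty))=1$. Hence $H-1$ is $\nu$-integrable and
$$\int(H-1)\,d\nu=0.$$

By the exponential formula, $W(s)=\prod_{q\le s}H(\Delta V(q))$ is a martingale with mean one. By the same formula, weighting by $W(s)$ turns the jumps of $V$ on $[0,s]$ into a Poisson process of intensity $dq\,H(v)\nu(dv)$. So it turns $V$ into $\widetilde V$ on $[0,s]$.

The path $\Lambda V$ depends on $V$ only up to the stopping time $\rho$. Apply optional stopping on $\{\rho\le s\}$ and let $s\to\infty$. Since $\rho$ is finite for both subordinators, we get
$$\mathbf Ef(\Lambda\widetilde V)=\mathbf E[f(\Lambda V)\,W(\rho)].$$

Finally, $W(\rho)=H(Z(\rho))$, both sides being zero if $\Delta V(\rho)\ge1$. Since $Z(\rho)$ is the final value of $\Lambda V$, the lemma follows from (a). ∎

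## 5. A by-product: all $\alpha\in(0,1)$

The proof of the Theorem is now complete. It used $\alpha>1/2$ only through Lemma 1. By quoting a strong renewal theorem, one can keep hypothesis (2) and drop the restriction on $\alpha$ instead.

**Corollary.** *The conclusion of the Theorem also holds for $0<\alpha\le1/2$ if $F((x-1,x])=O(\bar F(x)/x)$. In particular, it holds under (2).*

*Proof.* Taking $y=1-B/z$ in (2) gives the stated bound for intervals of length $B$, and hence for intervals of length $1$. The left tail of $F$ is exponentially small, so $F([-x,-x+1))=O(\bar F(x)/x)$ as well.

Let $U=\sum_{n\ge0}F^{*n}$. Under these two bounds, the strong renewal theorem [CD, Proposition 1.17] holds: there is $c>0$ such that $r\bar F(r)\,U(r+I)\to c|I|$ for every bounded interval $I$.

Identity (8) holds for every $\alpha$ and needs no atom at $0$. It says that $u(r)=\int_0^1U(r+I_s)\,ds$. Covering $I_s$ by unit intervals and using Potter's bounds, we get
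$$r\bar F(r)\,U(r+I_s)\le C(1+\log(1/s)).$$
By dominated convergence, $r\bar F(r)u(r)\to cm$. Section 2 now applies unchanged. ∎
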